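# A short proof that simple ideal hyperbolic Coxeter polytopes have dimension at most eight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Felikson and Tumarkin proved that $\mathbb H^n$ contains no simple ideal Coxeter polytope for $n>8$, using Nikulin's inequality, an analysis of 2-faces and a computer search. We give a short proof that needs none of these. It examines at most three edges at one vertex, chosen to be farthest from a base point. A supplement shows that the same method also excludes $n=7,8$.

## 1. Introduction

A polytope in $\mathbb H^n$ is *ideal* if it is the convex hull of finitely many points at infinity. It is *simple* if every vertex lies on exactly $n$ facets. It is a *Coxeter polytope* if its dihedral angles are submultiples of $\pi$.

**Theorem 1** (Felikson–Tumarkin [1]). *There is no simple ideal Coxeter polytope in $\mathbb H^n$ for $n>8$.*

**Previous work.** The proof in [1] is the only one we know. It analyses the diagrams of edges, excludes triangular 2-faces, bounds the number of quadrilateral 2-faces at each vertex, and then contradicts Nikulin's inequality for average face numbers [4]. For $n=9$ it requires a computer check of more than 15,000 cases.

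The bound $n\le 8$ is still the one quoted in 2026 by Guo and Zheng [5]. The recent bounds for arbitrary finite-volume Coxeter polytopes, $n\le81$ in [5] and $n\le57$ in Kolpakov's preprint [6], do not imply it.

**What is new.** We prove Theorem 1 without face counting and without a computer. The only inputs are the list of affine Coxeter diagrams and the standard description of ideal vertices. No lemma of [1] is assumed.

The idea is that the cross-section of the farthest cusp must be small, by a one-line inequality. But this cross-section is a Euclidean Coxeter simplex with known edge lengths, and for $n\ge9$ they are too long.

The proof occupies Sections 2–4. Section 5, which is not needed for Theorem 1, improves the bound to $n\le6$.

**Sources of ideas.** Choosing a face farthest from a point goes back to Nikulin; see Bogachev [7]. Kolpakov [6] uses a farthest vertex for compact polytopes. Here all vertices are at infinity, so we measure distance to horospheres determined by the vertex diagrams. The interpretation of squared edge lengths of a simplex as electrical resistances is due to Fiedler; see [8]. Our twins correspond to the "elementary" edges of [1], and the observation in Lemma 1 that they are joined also appears there.

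## 2. Standard facts

Let $P\subset\mathbb H^n\subset\mathbb R^{n,1}$ be a simple ideal Coxeter polytope, with $n\ge9$ until Section 5. Identify each facet with its outward normal $a$, scaled so that $(a,a)=2$. For $a\ne b$ put $[a,b]=-(a,b)$.

The normals are the nodes of the Coxeter diagram of $P$. Two nodes are *joined* if $[a,b]\neq0$. The edge is *simple* if $[a,b]=1$ and *double* if $[a,b]=\sqrt2$. Subdiagrams are always induced. We use three standard facts [2].

* **(F1)** If two facets form a dihedral angle $\pi/m$, then $[a,b]=2\cos(\pi/m)$. Otherwise $[a,b]\ge2$. In particular, joined nodes have $[a,b]\ge1$.
* **(F2)** The $n$ normals at a vertex $V$ are linearly independent and form a connected affine (parabolic) diagram $\Sigma_V$.
* **(F3)** Every connected affine subdiagram is contained in, and hence equal to, some $\Sigma_V$. In particular, no subdiagram is $\widetilde C_2$ or a cycle of fewer than $n$ simple edges.

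A connected affine diagram carries positive *marks* $m_a$ satisfying
$$2m_a=\sum_{b\ne a}m_b[a,b].\tag{1}$$
Here are all such diagrams with $n\ge9$ nodes [3]. We fix their marks and record what remains when one node is deleted.

**Cycle type, $\widetilde A_{n-1}$.** This is a cycle of simple edges, with all marks $1$. Deleting a node leaves $A_{n-1}$.

**Spine type, $\widetilde B_{n-1},\widetilde C_{n-1},\widetilde D_{n-1}$.** There is a path of simple edges, the *spine*, with at least $n-4$ nodes, all of mark $2$. Each end of the spine carries either two leaves of mark $1$, attached by simple edges, or one leaf of mark $\sqrt2$, attached by a double edge. Deleting a leaf gives $B_{n-1}$ or $D_{n-1}$. Deleting a spine node gives two pieces, one on each side. Each piece is some $B_k$ or $D_k$, where $B_1=A_1$, $D_2=2A_1$ and $D_3=A_3$.

**Type $\widetilde E_8$, for $n=9$.** All edges are simple, and the marks are:

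```
1 - 2 - 3 - 4 - 5 - 6 - 4 - 2
                    |
                    3
```

Deleting a node of the top row leaves, from left to right,
$$E_8,\quad A_1+E_7,\quad A_2+E_6,\quad A_3+D_5,\quad 2A_4,\quad A_1+A_2+A_5,\quad A_1+A_7,\quad D_8.$$
Deleting the bottom node leaves $A_8$.

For each vertex $V$ put
$$\delta_V=\sum_{a\in\Sigma_V}m_a\,a .$$
By (1), $\delta_V$ is orthogonal to every $a\in\Sigma_V$. It has negative product with interior points of $P$. So it is a future-directed null vector representing $V$. The normals in $\Sigma_V$ span $\delta_V^\perp$. On this space the form is positive semidefinite, and we write $\|x\|=\sqrt{(x,x)}$.

## 3. Two lemmas

Let $V$ be a vertex and $v\in\Sigma_V$. The facets in $S=\Sigma_V\setminus\{v\}$ meet in an edge of $P$. Its other end $V_v$ has diagram $S\cup\{u\}$ for some node $u\notin\Sigma_V$. We say that $u$ *replaces* $v$, and write $m'_u$ for its mark in $\Sigma_{V_v}$. Put
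$$\lambda_v=-(\delta_V,\delta_{V_v})>0.$$
Since $\delta_V$ is orthogonal to $S$,
$$\lambda_v=-m'_u(\delta_V,u)=m'_u\sum_{a\in\Sigma_V}m_a[a,u].\tag{2}$$

Call $u$ a *twin* of $v$ if $[a,u]=[a,v]$ for all $a\in S$.

**Lemma 1.** *If $v$ is replaced by a twin $u$, then $\lambda_v=m_v^2(2+[u,v])$. If moreover $v$ is not a leaf of $\Sigma_V$, then $\lambda_v\ge3m_v^2$.*

*Proof.* Exchanging $v$ for $u$ is an isomorphism of the two vertex diagrams, so $m'_u=m_v$. The formula now follows from (1) and (2).

Suppose that $v$ is not a leaf and is not joined to $u$. If $v$ has a double edge to a node $a\in S$, then $v,a,u$ form $\widetilde C_2$. Otherwise $u$, $v$ and two neighbours of $v$ in $S$ form a 4-cycle of simple edges. Both contradict (F3). Hence $[u,v]\ge1$. ∎

Regard $\Sigma_V$ as an electrical network in which the edge $ab$ has conductance $m_am_b[a,b]$. Let $R(v,w)$ be the effective resistance between $v$ and $w$. In a tree, it is the sum of the reciprocal conductances along the path from $v$ to $w$. In $\widetilde A_{n-1}$, it is $k(n-k)/n$ for nodes $k$ steps apart.

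**Lemma 2** (the farthest cusp). *There are a vertex $V$ and vectors $x_v\in\delta_V^\perp$, indexed by $v\in\Sigma_V$, such that*
$$\|x_v\|^2<\frac2{\lambda_v}\qquad\text{and}\qquad\|x_v-x_w\|^2=R(v,w).$$

*Proof.* Fix a future-directed timelike vector $o$. Choose a vertex $V$ maximizing $-(o,\delta_V)$, and rescale $o$ so that the maximum is $1$. Put
$$y_v=\delta_{V_v}/\lambda_v,\qquad x_v=y_v-o .$$
Both $y_v$ and $o$ have product $-1$ with $\delta_V$, so $x_v\in\delta_V^\perp$. Since $y_v$ is null, $(o,o)<0$ and $-(o,\delta_{V_v})\le1$, we get
$$\|x_v\|^2=(o,o)-\frac{2(o,\delta_{V_v})}{\lambda_v}<\frac2{\lambda_v}.$$

Next, $y_v$ is orthogonal to $\Sigma_V\setminus\{v\}$, so $(y_v,m_vv)=(y_v,\delta_V)=-1$. For $v\ne w$ write
$$z=x_w-x_v=y_w-y_v=\sum_{a\in\Sigma_V}\phi_a\,m_aa .$$
Then $(z,m_aa)$ equals $1$ for $a=v$, equals $-1$ for $a=w$, and vanishes for the other $a\in\Sigma_V$. On the other hand,
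$$(z,m_aa)=(z-\phi_a\delta_V,\,m_aa)=\sum_{b\ne a}m_am_b[a,b]\,(\phi_a-\phi_b).$$
So $\phi$ is the potential of a unit current from $v$ to $w$. Therefore
$$\|z\|^2=\sum_a\phi_a(z,m_aa)=\phi_v-\phi_w=R(v,w).\qquad∎$$

## 4. Proof of Theorem 1

Take $V$ as in Lemma 2. The triangle inequality gives
$$\sqrt{R(v,w)}<\sqrt{2/\lambda_v}+\sqrt{2/\lambda_w}\qquad(v,w\in\Sigma_V).\tag{3}$$
We obtain a contradiction for each of the three types of $\Sigma_V$.

**Cycle type.** For every node $v$ we have $S=A_{n-1}$. By the list in Section 2, either $\Sigma_{V_v}$ is a cycle and $u$ is a twin of $v$, or $\Sigma_{V_v}=\widetilde E_8$ and $m'_u=3$. In both cases $\lambda_v\ge3$, by Lemma 1 and by (2) respectively. So $\|x_v\|^2<2/3$.

Since $n\ge9$, we can choose three nodes that are pairwise at least three steps apart. Their pairwise resistances are at least $3(n-3)/n\ge2$. The corresponding vectors satisfy
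$$6\le\sum_{i<j}\|x_i-x_j\|^2=3\sum_{i=1}^3\|x_i\|^2-\|x_1+x_2+x_3\|^2<6,$$
a contradiction.

**Spine type.** Let $v$ and $w$ be the ends of the spine. Each spine edge has resistance $1/4$, so $R(v,w)\ge(n-5)/4\ge1$.

The diagram $S=\Sigma_V\setminus\{v\}$ consists of one or two isolated nodes and a large component $B_k$ or $D_k$, with $k\ge n-3\ge6$. By the list, $\Sigma_{V_v}$ is also of spine type, and $u$ lies on its spine. The large component is on one side of $u$, and the isolated nodes are on the other.

This determines how $u$ is attached to $S$. It has a double edge to the single isolated node, or simple edges to the two isolated nodes. It also has a simple edge to the end of the large component farthest from that component's double edge or fork. So $u$ is a twin of $v$, and $\lambda_v\ge12$ by Lemma 1. Likewise $\lambda_w\ge12$. Now (3) gives $R(v,w)<2/3$, a contradiction.

**Type $\widetilde E_8$.** Let $v$ be the node of mark $2$ on the long arm, and let $w$ be the node of mark $6$. Then
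$$R(v,w)=\frac1{2\cdot3}+\frac1{3\cdot4}+\frac1{4\cdot5}+\frac1{5\cdot6}=\frac13 .$$

Deleting $v$ leaves $A_1+E_7$. This diagram occurs only once in the list and has no nontrivial automorphism. So $v$ is replaced by a twin, and $\lambda_v\ge12$.

Deleting $w$ leaves $A_1+A_2+A_5$, which also occurs only once. So the node $u$ replacing $w$ has $m'_u=6$ and has exactly one edge, a simple one, to each of the three components. It is also joined to $w$. Otherwise $u$, $w$, the node of $A_1$ and one or two nodes of $A_2$ would form a cycle of four or five simple edges, contrary to (F3). The smallest marks on the three components are $3$, $2$ and $1$, so (2) gives
$$\lambda_w\ge6\,(6+3+2+1)=72 .$$

Now (3) gives $1/\sqrt3<1/\sqrt6+1/6$, that is, $2\sqrt3<\sqrt6+1$. Squaring yields $5<2\sqrt6=\sqrt{24}$, a contradiction.

This completes the proof of Theorem 1. ∎

## 5. Supplement: dimensions seven and eight

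The same two lemmas give a stronger bound at the cost of a few more cases.

**Theorem 2.** *There is no simple ideal Coxeter polytope in $\mathbb H^7$ or $\mathbb H^8$.*

There is an ideal Coxeter simplex in $\mathbb H^5$ (see [1]), so the largest possible dimension is $5$ or $6$. We do not decide between these here.

*Proof.* Let $n\in\{7,8\}$. Sections 2 and 3 remain valid, with $\widetilde E_8$ replaced in the list by the following diagrams.

* $\widetilde E_6$, for $n=7$, has a centre of mark $3$ and three arms with marks $2,1$. Deleting a node leaves $E_6$, $A_1+A_5$ or $3A_2$.
* $\widetilde E_7$, for $n=8$, is a path with marks $1,2,3,4,3,2,1$, with a node of mark $2$ attached to its middle. Deleting a node leaves $E_7$, $A_1+D_6$, $A_2+A_5$, $A_1+2A_3$ or $A_7$.

We need one more standard fact [2].

* **(F4)** A positive definite (elliptic) subdiagram with $k$ nodes defines a face of codimension $k$ meeting $\mathbb H^n$. As $P$ is ideal, $k<n$ and the subdiagram lies in a vertex diagram.

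We claim that $\lambda_v\ge4m_v^2$ when $v$ is replaced by a twin $u$ and either

(a) $v$ is a leaf, or

(b) $v$ has exactly two neighbours and $\Sigma_V$ is $\widetilde A_6$, $\widetilde A_7$ or $\widetilde E_6$.

By Lemma 1 it suffices to exclude $[u,v]<2$. If $[u,v]<2$, deleting from $\Sigma_V\cup\{u\}$ the neighbours of $v$ in $S$ leaves an elliptic diagram. In case (a) it has $n$ nodes, contrary to (F4).

In case (b), (F4) gives $[u,v]\in\{0,1,\sqrt2\}$. The values $0$ and $1$ produce a 4-cycle or a 3-cycle, contrary to (F3). For the value $\sqrt2$, the elliptic diagram is $B_2+A_{n-3}$ or $B_2+2A_2$. It has $n-1$ nodes but is not in the list, contrary to (F4). This proves the claim.

Take $V$ as in Lemma 2. If $g$ is the mean of $x_1,\dots,x_k\in\delta_V^\perp$, then for every $z\in\delta_V^\perp$,
$$\|g-z\|^2=\frac1k\sum_i\|x_i-z\|^2-\frac1{k^2}\sum_{i<j}\|x_i-x_j\|^2.\tag{4}$$

**$\widetilde A_6$ and $\widetilde A_7$.** A twin gives $\lambda_v\ge4$ by (b). Otherwise $\Sigma_{V_v}=\widetilde E_7$, $m'_u=2$, and $u$ has a single neighbour $a$ in $S$. Then $u$ is joined to $v$, since otherwise $(\Sigma_V\setminus\{a\})\cup\{u\}$ would be elliptic with $n$ nodes. So again $\lambda_v\ge4$, by (2). Applying (4) to all $n$ nodes gives the contradiction
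$$\|g\|^2<\frac12-\frac{n^2-1}{12n}<0.$$

**Spine type other than $\widetilde D_6$.** The ends $v,w$ of the spine have $R(v,w)\ge3/4$. If both are replaced by twins, (3) gives $R(v,w)<2/3$, a contradiction.

The argument of Section 4 shows that they are replaced by twins, with one possible exception: $\Sigma_V=\widetilde B_7$, $S=A_1+D_6$ and $\Sigma_{V_v}=\widetilde E_7$. In that case $u$ is joined to $v$. Otherwise $u$, $v$ and the two neighbours of $v$ in $S$ would form $F_4$, which lies in no vertex diagram. Hence $\lambda_v\ge2(2+\sqrt2+1)>8$. Also $\lambda_w\ge12$ and $R(v,w)=1$, contradicting (3).

**$\widetilde D_6$.** Let $v$ be a leaf, so $S=D_6$. A twin gives $\lambda_v\ge4$ by (a). Otherwise $\Sigma_{V_v}=\widetilde B_6$, and $u$ has a double edge to the other leaf in the fork of $v$. Then $\lambda_v=\sqrt2(\sqrt2+[u,v])$.

If $[u,v]\le1$, deleting from $\Sigma_V\cup\{u\}$ the neighbour of $v$ in $S$ leaves $D_4+B_3$ or $D_4+B_2+A_1$, contrary to (F4). So $[u,v]\ge\sqrt2$, and again $\lambda_v\ge4$. Among the four leaves, two pairs have resistance $1$ and four pairs have resistance $3/2$. Thus (4) gives $\|g\|^2<\frac12-\frac8{16}=0$, a contradiction.

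**$\widetilde E_6$.** Each of $E_6$ and $A_1+A_5$ extends to a vertex diagram in only one way. So the nodes of marks $1$ and $2$ are replaced by twins, and they have $\lambda\ge4$ and $\lambda\ge16$ respectively. Let $g$ and $g'$ be the means of the two corresponding triples of vectors. The resistances within the triples are $4/3$ and $1/3$, and the mean resistance between the triples is $13/18$. By (4),
$$\|g\|^2<\tfrac12-\tfrac49=\tfrac1{18},\qquad \|g'\|^2<\tfrac18-\tfrac19=\tfrac1{72},\qquad \|g-g'\|^2=\tfrac{13}{18}-\tfrac49-\tfrac19=\tfrac16 .$$
This violates the triangle inequality, since $\sqrt{1/18}+\sqrt{1/72}=\sqrt{1/8}$.

**$\widetilde E_7$.** The two leaves of mark $1$ are replaced by twins, so they have $\lambda\ge4$. Let $g$ be the mean of their vectors, and let $w$ be the node of mark $4$. The resistance between the two leaves is $3/2$, and the resistance from each to $w$ is $3/4$. By (4), $\|g\|^2<1/8$ and $\|g-x_w\|^2=3/8$.

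Deleting $w$ leaves $A_1+2A_3$. So the node $u$ replacing $w$ has $m'_u=4$ and is joined to all three components. It is also joined to $w$, since otherwise there would be a cycle of at most six simple edges, contrary to (F3). Hence $\lambda_w\ge4(4+2+1+1)=32$ and $\|x_w\|<1/4$. This violates the triangle inequality, since $\sqrt{1/8}+1/4<0.61<\sqrt{3/8}$. ∎

## References

1. A. Felikson, P. Tumarkin, *On simple ideal hyperbolic Coxeter polytopes*, Izv. Math. 72:1 (2008), 113–126; arXiv:math/0502413.
2. E. B. Vinberg, *Hyperbolic reflection groups*, Russian Math. Surveys 40:1 (1985), 31–75. See in particular Theorems 3.1 and 3.2.
3. H. S. M. Coxeter, *Discrete groups generated by reflections*, Ann. of Math. 35 (1934), 588–621.
4. V. V. Nikulin, *On the classification of arithmetic groups generated by reflections in Lobachevsky spaces*, Math. USSR-Izv. 18 (1982), 99–123.
5. L. Guo, F. Zheng, *Dimension bounds for finite-volume hyperbolic Coxeter polytopes*, arXiv:2611.01795.
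6. A. Kolpakov, *Linear programming certificates for dimension bounds of hyperbolic Coxeter polytopes*, arXiv:2611.31913.
7. N. Bogachev, *From geometry to arithmetic of compact hyperbolic Coxeter polytopes*, arXiv:2003.11944.
8. K. Devriendt, P. Van Mieghem, *The simplex geometry of graphs*, arXiv:1807.06475.
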